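# An elementary proof of the sharp Gaussian Brunn–Minkowski inequality for convex bodies containing the origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** K.-W. Yang recently determined the optimal exponent in the Gaussian Brunn–Minkowski inequality for convex bodies containing the origin. We give a short proof that uses only the classical Brunn–Minkowski inequality and calculus on the half-line. The same argument determines the optimal exponent for the densities $e^{-|x|^p/p}$, $p>1$.

## 1. Introduction

Let $\gamma_n$ be the standard Gaussian measure on $\mathbb R^n$, $n\ge2$. A convex body is a compact convex set with nonempty interior.

**Theorem 1** (Yang [14]). *The largest $q$ such that*
$$
\gamma_n\big((1-t)K+tL\big)^q\ge(1-t)\gamma_n(K)^q+t\gamma_n(L)^q \tag{1}
$$
*holds for all convex bodies $K,L\subset\mathbb R^n$ containing the origin and all $t\in[0,1]$ is*
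$$
q_n=1-\frac{2}{n-1}\,\frac{\Gamma(\frac n2)^2}{\Gamma(\frac{n-1}2)^2}.
$$

### Previous results

Gardner and Zvavitch [8] asked whether (1) holds with $q=1/n$, and Nayar and Tkocz [11] showed that it does not. Kolesnikov and Livshyts [9] proved (1) with $q=1/(2n)$, and Aishwarya and Rotem [1] extended this to star bodies. Eskenazis and Moschidis [7] obtained $q=1/n$ for symmetric convex bodies. For recent versions involving barycenters, see [2] and the references there. Xiong and Yang [13] improved the lower bound $1/(2n)$ and proved the upper bound $q_n$. Yang [14] then proved (1) with $q=q_n$.

To my knowledge, Yang's is the only previous proof. Following [9, 10], it uses second variation formulas on $\partial K$, a Neumann problem with its $H^2$ regularity theory, and the weighted Reilly formula. The source of the Neumann problem is assembled measurably from the solutions of a max–min problem on each ray. That problem is analysed using a saddle point reduction, a maximum principle, an implicit function theorem, a Laguerre expansion and a hypergeometric summation. The case $n=2$ requires a separate argument.

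### What is new

The proof below needs none of these tools and treats all $n\ge2$ at once. Let $B$ be the Euclidean unit ball and $K_t=(1-t)K+tL$. By the classical Brunn–Minkowski inequality,
$$
\phi(t,s)=\big(|K_t\cap sB|/|B|\big)^{1/n}
$$
is jointly concave on $[0,1]\times[0,\infty)$. Moreover, $\gamma_n(K_t)$ is a constant multiple of $\int_0^\infty\phi(t,s)^n\,se^{-s^2/2}\,ds$. The main point is that **the concavity of this function of two variables already gives the sharp exponent** (Proposition 5). The constant $q_n$ comes from completing a square, which produces the variance of the $\chi_n$ distribution.

The method also gives the following result.

**Theorem 2.** *Let $p>1$, and replace $\gamma_n$ in Theorem 1 by the measure with density $e^{-|x|^p/p}$. Then the largest exponent is*
$$
q_{n,p}=1-\frac{p}{n-1}\,\frac{\Gamma(\frac np)\,\Gamma(\frac{n+p-2}p)}{\Gamma(\frac{n-1}p)^2}.
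$$

Xiong and Yang [13, Theorem 1.1] proved that $q_{n,p}$ is an upper bound and gave a different lower bound. For $p\ne2$, the matching lower bound appears to be new. Sections 2–4 prove Theorem 1, and Section 5 gives the changes needed for Theorem 2.

### Credit for ideas

Applying the Brunn–Minkowski inequality to level sets is a standard device. Differentiating a marginal twice and integrating by parts is the local approach to Prékopa-type theorems; see [3, 4], and [6] for weighted marginals. Reductions to intervals $(0,R)$, with the half-line as the worst case, appear in [13, 14]. The map $T$ in Lemma 4 is an elementary one-dimensional case of Caffarelli's contraction [5], which is used for a related comparison in [9]. The cones showing sharpness come from [11, 13].

The only result we use without proof is the classical inequality
$$
|(1-\lambda)A_0+\lambda A_1|^{1/n}\ge(1-\lambda)|A_0|^{1/n}+\lambda|A_1|^{1/n}
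$$
for nonempty compact convex sets $A_0,A_1\subset\mathbb R^n$ and $\lambda\in[0,1]$, where $|\cdot|$ denotes volume [12, Theorem 7.1.1].

## 2. Two lemmas on the half-line

Integrals without limits are over $(0,\infty)$, with respect to $ds$ unless stated otherwise. Primes denote derivatives in $s$. Put
$$
m=n-1,\qquad w(s)=s^me^{-s^2/2},\qquad U(s)=1+\frac m{s^2}.
$$
Let $X$ be a random variable on $(0,\infty)$ with density proportional to $w$. Then
$$
a:=\mathbb EX=\sqrt2\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)},\qquad \mathbb EX^2=n,\qquad q_n=1-\frac m{a^2}.
$$
Since $\int w'=0$, we have $a=m\,\mathbb E(1/X)>m/a$. Hence $q_n>0$.

A *profile* is a smooth concave function $\phi$ on $[0,\infty)$ that equals $s$ near $0$ and is constant for large $s$. On $(0,\infty)$ it satisfies $\phi>0$ and $0\le\phi'\le\phi/s$, and both $\phi'$ and $\phi/s$ are nonincreasing.

A *test function* is a function $z\in C^1(0,\infty)$ with $z(0+)=0$ and $|z'(s)|\le Cs$ for some constant $C$. In particular $|z(s)|\le Cs^2$. These bounds make all integrals below converge and all boundary terms vanish.

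**Lemma 3.** *Let $\phi$ be a profile, or let $\phi(s)=s$. Put $\rho=\phi^me^{-s^2/2}$. For every test function $z$,*
$$
\int\frac{\phi}{s\rho}\,\big((\rho z)'\big)^2=\int\Big(\frac\phi s\,z'^2+U\phi'z^2-\frac ms\,\phi''z^2\Big)\rho. \tag{2}
$$

*Proof.* Put $b=\dfrac{\phi\rho'}{s\rho}=\dfrac{m\phi'}s-\phi$. Expanding the square gives
$$
\frac{\phi}{s\rho}\big((\rho z)'\big)^2=\frac\phi s\,z'^2\rho+b\,(\rho z^2)'.
$$
Integrate the last term by parts and use $-b'=U\phi'-m\phi''/s$. ∎

**Lemma 4.** *Let $\ell\in\mathbb R$, let $z$ be a test function, and put*
$$
Q_z=2\ell z-z'^2-Uz^2.
$$
*If $\omega$ is smooth and nonincreasing on $[0,\infty)$ and vanishes for large $s$, then*
$$
\int Q_z\,\omega w\le\ell^2(n-a^2)\int\omega w. \tag{3}
$$

*Proof.* We prove (3) first for $\omega\equiv1$, then for $\omega=\mathbf 1_{(0,R)}$, and then as stated.

(i) Integration by parts gives $\int zw=-\int(s-a)(wz)'$. Using (2) with $\phi(s)=s$ and completing the square, we get
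$$
\int Q_zw=\int\Big(-2\ell(s-a)(wz)'-\frac{((wz)')^2}{w}\Big)\le\ell^2\int(s-a)^2w=\ell^2(n-a^2)\int w.
$$

(ii) Let $W(s)=\int_0^sw$ and $\alpha=W(R)/W(\infty)<1$. Define an increasing diffeomorphism $T:(0,\infty)\to(0,R)$ by $W(T(s))=\alpha W(s)$. Then $T(s)\le s$ and $w(T)T'=\alpha w$. The function
$$
\frac{W(s)}{s\,w(s)}=\int_0^1x^me^{s^2(1-x^2)/2}\,dx
$$
is increasing, so
$$
0<T'=\frac{W(T)/w(T)}{W(s)/w(s)}\le\frac Ts\le1. \tag{4}
$$
Thus $z\circ T$ is a test function. Since $U$ is decreasing, (4) also gives $Q_z\circ T\le Q_{z\circ T}$. Changing variables and applying (i) to $z\circ T$, we get
$$
\int_0^RQ_zw=\alpha\int(Q_z\circ T)\,w\le\alpha\int Q_{z\circ T}\,w\le\ell^2(n-a^2)\int_0^Rw.
$$

(iii) Multiply the last inequality by $-\omega'(R)\ge0$ and integrate over $R>0$. Fubini's theorem gives (3). ∎

## 3. A concavity principle

Write $d\nu=se^{-s^2/2}\,ds$. Dots denote derivatives in $t$.

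**Proposition 5.** *Let $I$ be an open interval, and let $\phi$ be smooth and jointly concave on $I\times[0,\infty)$. Suppose that there are $0<\delta<D$ such that $\phi(t,s)=s$ for $s\le\delta$ and $\phi(t,s)=\phi(t,D)$ for $s\ge D$. Put*
$$
F(t)=\int\phi(t,s)^n\,d\nu(s).
$$
*Then $F^{q_n}$ is concave on $I$.*

*Proof.* Since $1-q_n=m/a^2$, we must show that $F\ddot F\le(m/a^2)\dot F^2$. Fix $t$. Then $\phi=\phi(t,\cdot)$ is a profile, and we put $\rho=\phi^me^{-s^2/2}$. Differentiating under the integral sign gives
$$
\dot F=n\int\phi^m\dot\phi\,d\nu,\qquad \ddot F=n\int\big(m\phi^{m-1}\dot\phi^2+\phi^m\ddot\phi\big)\,d\nu.
$$

*Step 1: centering.* Choose $\ell\in\mathbb R$ so that $k=\dot\phi-\ell\phi$ satisfies $\int k\phi^{m-1}d\nu=0$, and put $J=\int k^2\phi^{m-1}d\nu$. Since $\dot\phi^2=k^2+2\ell\phi\dot\phi-\ell^2\phi^2$,
$$
\ddot F=2m\ell\dot F-nm\ell^2F+nmE,\qquad\text{where}\quad E=J+\frac1m\int\ddot\phi\,s\rho. \tag{5}
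$$
Define
$$
z(s)=\frac1{\rho(s)}\int_0^sk\phi^{m-1}\,d\nu.
$$
For $s\le\delta$ we have $k=-\ell s$, so $z=-\ell s^2\int_0^1x^{m+1}e^{s^2(1-x^2)/2}dx$. For $s\ge D$, the choice of $\ell$ gives $\rho z=-\int_s^\infty k\phi^{m-1}d\nu$, so $z=-k/\phi$ is constant there. Hence $z$ is a test function. From $(\rho z)'=ks\rho/\phi$ we obtain two expressions for $J$:
$$
J=-\int k'z\rho,\qquad J=\int\frac\phi{s\rho}\big((\rho z)'\big)^2. \tag{6}
$$

*Step 2: joint concavity.* The second derivative of $\phi$ in the direction $(1,-mz/s)$ of the $(t,s)$-plane is nonpositive. That is,
$$
\ddot\phi\le\frac{2mz}s\,\dot\phi'-\frac{m^2z^2}{s^2}\,\phi''.
$$
Insert this in $E$ and write $\dot\phi'=k'+\ell\phi'$. Then
$$
\begin{aligned}
E&\le J+\int\Big(2k'z+2\ell\phi'z-\frac ms\phi''z^2\Big)\rho\\
&=-J+\int\Big(2\ell\phi'z-\frac ms\phi''z^2\Big)\rho &&\text{by the first formula in (6)}\\
&=\int\Big(2\ell\phi'z-\frac\phi s\,z'^2-U\phi'z^2\Big)\rho &&\text{by the second formula in (6) and (2)}\\
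&\le\int Q_z\,\phi'\rho &&\text{since }\phi/s\ge\phi'.
\end{aligned}
$$

*Step 3: conclusion.* We have $\phi'\rho=\omega w$, where $\omega=(\phi/s)^m\phi'$ is smooth, nonincreasing, and zero for $s\ge D$. Also, integration by parts gives
$$
n\int\phi'\rho=\int(\phi^n)'e^{-s^2/2}=F.
$$
Lemma 4 therefore yields $nE\le\ell^2(n-a^2)F$. By (5),
$$
\ddot F\le m\big(2\ell\dot F-a^2\ell^2F\big)\le\frac m{a^2}\,\frac{\dot F^2}F.
$$
This is the required inequality. ∎

*Remark.* The direction in Step 2 has a simple meaning. The function $-mz/s$ is the velocity of the monotone transport of the probability measures proportional to $\phi(t,\cdot)^{n-1}d\nu$. Note that the power is $n-1$, although $F$ involves $\phi^n$.

## 4. Proof of Theorem 1

### The inequality

We may replace $K,L$ by $K+\delta B,\ L+\delta B$ and let $\delta\downarrow0$ at the end, using continuity of $\gamma_n$ from above. So assume that both bodies contain $\delta B$ and are contained in $DB$. Put
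$$
K_t=(1-t)K+tL,\qquad \phi(t,s)=\big(|K_t\cap sB|/|B|\big)^{1/n}.
$$
If $(t,s)=(1-\lambda)(t_0,s_0)+\lambda(t_1,s_1)$, then convexity gives
$$
(1-\lambda)(K_{t_0}\cap s_0B)+\lambda(K_{t_1}\cap s_1B)\subset K_t\cap sB.
$$
All these sets are nonempty, because they contain the origin. By the classical Brunn–Minkowski inequality, $\phi$ is concave on $[0,1]\times[0,\infty)$. It equals $s$ for $s\le\delta$ and is independent of $s$ for $s\ge D$. Since $e^{-|x|^2/2}=\nu([|x|,\infty))$, Fubini's theorem gives
$$
\gamma_n(K_t)=(2\pi)^{-n/2}|B|\int\phi(t,s)^n\,d\nu(s). \tag{7}
$$

It remains to smooth $\phi$. For $0<\varepsilon<\frac12$, let $\eta_\varepsilon$ be a smooth even probability density supported in $[-\varepsilon,\varepsilon]$. For $\varepsilon<t<1-\varepsilon$ and $s\ge0$, put
$$
\phi_\varepsilon(t,s)=\int_{-\varepsilon}^{\varepsilon}\!\int_{-\varepsilon}^{\varepsilon}\phi\big(t+\tau,(1+\sigma)s\big)\,\eta_\varepsilon(\tau)\eta_\varepsilon(\sigma)\,d\tau\,d\sigma.
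$$
This is an average of concave functions of $(t,s)$, so it is concave. It equals $s$ for $s\le\delta/2$ and is independent of $s$ for $s\ge2D$. It is smooth: for $s>0$, take $t+\tau$ and $(1+\sigma)s$ as the variables of integration. Thus Proposition 5 applies to $\phi_\varepsilon$.

As $\varepsilon\to0$, we have $\phi_\varepsilon\to\phi$ pointwise on $(0,1)\times(0,\infty)$, with $0\le\phi_\varepsilon\le D$. By (7) and dominated convergence, $t\mapsto\gamma_n(K_t)^{q_n}$ is concave on $(0,1)$. It is continuous on $[0,1]$, so (1) holds with $q=q_n$.

### Sharpness

Suppose that (1) always holds with some $q>0$. For $\varepsilon>0$ and $N\ge1$, consider the truncated cone
$$
C=\{(y,r)\in\mathbb R^m\times[0,N]:|y|\le\varepsilon r\}.
$$
The bodies $C-te_n$, $0\le t\le1$, contain the origin, and their Minkowski combinations correspond to convex combinations of $t$. Hence $t\mapsto\big(\varepsilon^{-m}\gamma_n(C-te_n)\big)^q$ is concave on $[0,1]$. Let $\varepsilon\to0$ and then $N\to\infty$. It follows that $G^q$ is concave on $[0,1]$, where
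$$
G(t)=\int_0^\infty r^me^{-(r-t)^2/2}\,dr=G(0)\,\mathbb E\,e^{tX-t^2/2}.
$$
We have $\dot G(0)=aG(0)$ and $\ddot G(0)=(\mathbb EX^2-1)G(0)=mG(0)$. Concavity at $t=0$ thus gives $m+(q-1)a^2\le0$, that is, $q\le q_n$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $p>1$ and $V(s)=s^p/p$. We repeat the proof with
$$
w=s^me^{-V},\qquad \rho=\phi^me^{-V},\qquad d\nu=V'e^{-V}ds,
$$
$$
U=1+m(p-1)s^{-p},\qquad Q_z=2\ell z-s^{2-p}z'^2-Uz^2.
$$
Test functions now satisfy $z(0+)=0$ and $|z'|\le Cs^{p-1}$.

If $X$ has density proportional to $w$, then $\mathbb EX^j=p^{j/p}\,\Gamma(\frac{n+j}p)/\Gamma(\frac np)$ for $j>-n$. In particular $\mathbb EX^p=n$. Put
$$
a=\frac{\mathbb EX^{p-1}}{\mathbb EX^{p-2}},\qquad A=\frac{(\mathbb EX^{p-1})^2}{\mathbb EX^{p-2}}.
$$
Then
$$
1-q_{n,p}=\frac mA=\frac{\Gamma(\frac{m+1}p)\,\Gamma(\frac{m+p-1}p)}{\Gamma(\frac mp)\,\Gamma(\frac{m+p}p)}<1,
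$$
by strict log-convexity of $\Gamma$.

*Lemma 3.* Take $b=m\phi'/V'-\phi$, so that $-b'=U\phi'-m\phi''/V'$. The same expansion gives
$$
\int\frac\phi{V'\rho}\big((\rho z)'\big)^2=\int\Big(\frac\phi{V'}z'^2+U\phi'z^2-\frac m{V'}\phi''z^2\Big)\rho. \tag{8}
$$

*Lemma 4* holds with $n-A$ in place of $n-a^2$. Indeed, part (i) becomes
$$
\int Q_zw=\int\Big(-2\ell(s-a)(wz)'-\frac{((wz)')^2}{s^{p-2}w}\Big)\le\ell^2\int(s-a)^2s^{p-2}w=\ell^2(n-A)\int w.
$$
In part (ii), the function $W/(sw)=\int_0^1x^me^{s^p(1-x^p)/p}dx$ is still increasing, so (4) holds. It gives $s^{2-p}T'^2\le s^{-p}T^2\le T^{2-p}$, and hence again $Q_z\circ T\le Q_{z\circ T}$. Part (iii) is unchanged.

*Proposition 5.* Define $\ell,k,J,z$ by the same formulas. Near $0$ we have $z=-\ell s^p\int_0^1x^{m+p-1}e^{s^p(1-x^p)/p}dx$, and $z=-k/\phi$ is constant for large $s$. So $z$ is a test function. Formulas (5) and (6) hold with $V'\rho$ in place of $s\rho$. Concavity in the direction $(1,-mz/V')$, together with (8) and $\phi\ge s\phi'$, gives
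$$
E\le\int\Big(2\ell\phi'z-\frac\phi{V'}z'^2-U\phi'z^2\Big)\rho\le\int Q_z\,\phi'\rho\le\frac{\ell^2(n-A)}n\,F.
$$
Thus $\ddot F\le m(2\ell\dot F-A\ell^2F)\le(m/A)\dot F^2/F$, and $F^{q_{n,p}}$ is concave.

*The inequality and its sharpness.* Since $e^{-V(|x|)}=\nu([|x|,\infty))$, the argument of Section 4 proves the inequality with exponent $q_{n,p}$. The same cones lead to $G(t)=\int_0^\infty r^me^{-|r-t|^p/p}dr$, for which $\dot G(0)=G(0)\,\mathbb EX^{p-1}$. Integration by parts gives $\dot G(t)=m\int_0^\infty r^{m-1}e^{-|r-t|^p/p}dr$. Hence $G$ is $C^2$ and $\ddot G(0)=mG(0)\,\mathbb EX^{p-2}$. Concavity of $G^q$ therefore forces $q\le1-m/A=q_{n,p}$. ∎
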